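\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\BL}{\mathbf{L}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathscr{W}}
\newcommand{\BGG}{\mathcal{O}}
\newcommand{\CMw}{\mathcal{M}_{\mathrm{w}}}
\newcommand{\CMt}{\mathcal{M}_{\mathrm{t}}}
\newcommand{\Hlie}{\mathfrak{h}}
\newcommand{\qc}{\chi_{\mathrm{q}}}
\newcommand{\nqc}{\widetilde{\chi}_{\mathrm{q}}}
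\newcommand{\wtimes}{\mathbin{\bar{\otimes}}}
\newcommand{\cR}{\check{R}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bd}{\mathbf{d}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bi}{\mathbf{i}}
\newcommand{\Bj}{\mathbf{j}}
\newcommand{\Bm}{\mathbf{m}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Br}{\mathbf{r}}
\newcommand{\Bs}{\mathbf{s}}
\newcommand{\Bt}{\mathbf{t}}

\allowdisplaybreaks
\begin{document}
\title[Elliptic quantum groups and immanants]{Elliptic quantum groups, immanants and Baxter relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compute the q-character of every irreducible module in category $\mathcal O$ of the elliptic quantum group of $\mathfrak{sl}_N$. It is a Kazhdan--Lusztig immanant in $N$ explicit solutions of Baxter's difference equation. This gives Baxter relations for all irreducible modules, a presentation of the ring spanned by their classes, and the extended QQ-system. We also find the exact set of parameters for which Zhang's three-term TQ relation holds.
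\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $N\geq 2$, let $\tau$ be in the upper half plane, and let $\hbar \in \BC \setminus (\mathbb{Q}+\mathbb{Q}\tau)$. These data define Felder's elliptic quantum group $\CE=\CE_{\tau,\hbar}(\mathfrak{sl}_N)$ \cite{F}. This paper is about the characters of its irreducible highest weight modules, most of which are infinite-dimensional. Set $\Gamma_\hbar := \hbar^{-1}(\BZ+\BZ\tau)$.

\medskip

H. Zhang \cite{Z}, extending the rank one case \cite{FZ}, introduced a monoidal category $\BGG$ of $\CE$-modules and constructed in it the asymptotic modules $\CW_{r,x}$. He proved two families of identities in the Grothendieck ring $K_0(\BGG)$. The generalized Baxter relations \cite[Theorem 4.15]{Z} express the class of a {\it finite-dimensional} module through the $[\CW_{r,x}]$, once its q-character is known. The three-term relation \cite[Corollary 5.2]{Z} reads
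\begin{equation} \label{equ: TQ}
[D_{k,k+\frac12}^{(r,1)}][\CW_{r,k+\frac12}] = [\CW_{r,k-\frac12}]\prod_{s=r\pm1}[\CW_{s,k+1}] + [\CW_{r,k+\frac32}]\prod_{s=r\pm1}[\CW_{s,k}].
\end{equation}
It comes from a q-character formula \cite[Theorem 5.1]{Z} for certain irreducible modules $D_{k,a}^{(r,t)}$, proved under the {\it genericity} hypothesis $k\notin \frac12\BZ+\Gamma_\hbar$.

We treat all irreducible modules and all values of the parameters. The results are the following.
\begin{itemize}
\item[(i)] Theorem \ref{thm: main} writes the q-character of any irreducible module of $\BGG$ as an explicit polynomial, a Kazhdan--Lusztig immanant, in $N$ families of series $Q_{1,b},\dots,Q_{N,b}$.
\item[(ii)] Corollary \ref{cor: ring} shows that tensor products of irreducible modules have finite length, and presents the ring spanned by the irreducible classes.
\item[(iii)] Theorem \ref{thm: Baxter} gives a Baxter relation for every irreducible module, the extended QQ-system, and the Weyl group twists of the generalized Baxter relations.
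\item[(iv)] Theorem \ref{thm: TQ} decides for each $k\in\BC$ whether Zhang's formula for $D_{k,a}^{(r,t)}$ holds. For $N\geq 4$ it fails exactly when $k$ is congruent modulo $\Gamma_\hbar$ to an integer $\geq -t-\min(r,N-r,\lfloor\frac{N-1}{2}\rfloor)$. For $N=3$ the value $k=-1$ must be removed from this set, and for $N=2$ the formula always holds.
\end{itemize}

\medskip

Let us compare with earlier work. For elliptic quantum groups in a presentation by currents, Gautam--Toledano Laredo \cite{GTL} matched the {\it integrable} irreducible modules with those of quantum loop algebras, in every Lie type. The finite-dimensional case of (i) is what their theorem leads one to expect; we prove it directly in the RLL presentation. Gelfand--Tsetlin bases of finite-dimensional modules are studied in \cite{KM}. For non-integrable irreducible modules we know of no q-character formula in higher rank beyond the special families of \cite{Z}.

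For Yangians much more is known. The finite-dimensional Kazhdan--Lusztig formula is due to Arakawa \cite{A}. Brundan--Kleshchev \cite{BK} computed the characters of Verma modules of finite W-algebras of type A and conjectured that the irreducible classes form a dual canonical basis; this follows from the work of Losev \cite{L}. Result (i) is the elliptic counterpart of that statement, which we do not use. The finite length property is proved in \cite{HZ}. The twisted Baxter relations and the extended QQ-system were conjectured for quantum affine algebras by Frenkel--Hernandez \cite{FH2}. For simply-laced shifted Yangians, Kamnitzer et al. \cite{KLLPW} recently established the QQ-system and a presentation of the Grothendieck ring. The Yangian version of Eq.\eqref{equ: TQ} is in \cite{Z2}; we have not found the exact range (iv) in the literature in that case either.

\medskip

Our proof of (i) uses neither shifted algebras nor W-algebras. It has two steps.

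The first is a Drinfeld functor \cite{D} from degenerate affine Hecke algebras to $\CE$, built from the R-matrix by the method of Kang--Kashiwara--Kim \cite{KKK}. An argument of Kang--Kashiwara--Kim--Oh \cite{KKKO}, applied to the L-operator, shows that it sends irreducible modules to irreducible modules or zero. The dynamical parameter causes no difficulty here, since only formal properties of the R-matrix are needed.

The second is a limit. A given coefficient of a q-character does not change if the highest weight is multiplied by factors with distant zeros and poles, and such factors can make any irreducible module finite-dimensional. Once the finite-dimensional formula is rewritten in terms of the $Q_{i,b}$, it survives the limit.

Both steps are specific to type A, and we prove nothing about other Lie types.

\medskip

Section \ref{sec: O} recalls category $\BGG$ and states the character formula. Section \ref{sec: Hecke} proves it for finite-dimensional modules, and Section \ref{sec: limit} in general. Sections \ref{sec: Baxter} and \ref{sec: TQ} contain the applications (ii)--(iii) and (iv).

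\section{Category $\BGG$ and the character formula} \label{sec: O}
For $b,c\in\BC$ we write $b\leq c$ if $c-b\in\BZ_{\geq0}$. A {\it coset} means a coset of $\BZ$ in $\BC$. We set $[r]:=\{1,\dots,r\}$.

\subsection{Modules.}
Let $\theta$ be the odd Jacobi theta function, with simple zeros on $\BZ+\BZ\tau$. Let $\Hlie$ be spanned by $\epsilon_1,\dots,\epsilon_N$ with $\sum\epsilon_i=0$, and let $\BM$ be the field of meromorphic functions of $\lambda=\sum\lambda_i\epsilon_i\in\Hlie$. The tensor product $X\wtimes Y$ of $\Hlie$-graded $\BM$-vector spaces is defined by the rules
$$ g(\lambda)(x\wtimes y)=x\wtimes g(\lambda)y,\qquad g(\lambda)x\wtimes y=g(\lambda+\hbar\beta)(x\wtimes y) $$
for $y$ of weight $\beta$. It is associative, and it is an exact functor in each variable for weight-preserving $\BM$-linear maps.

Let $\BV=\oplus_i\BM v_i$ with $v_i$ of weight $\epsilon_i$. Felder's R-matrix composed with the flip is the endomorphism $\cR(z)$ of $\BV\wtimes\BV$ which fixes the $v_i\wtimes v_i$ and sends $v_i\wtimes v_j$, for $i\neq j$, to
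$$ \frac{\theta(z+\lambda_{ij})\theta(\hbar)}{\theta(z+\hbar)\theta(\lambda_{ij})}\,(v_i\wtimes v_j)+\frac{\theta(z)\theta(\lambda_{ij}+\hbar)}{\theta(z+\hbar)\theta(\lambda_{ij})}\,(v_j\wtimes v_i),\qquad \lambda_{ij}=\lambda_i-\lambda_j. $$
Write $\cR_i$ for its action on the factors $i,i+1$ of a tensor power of $\BV$. By \cite{F},
\begin{equation} \label{equ: braid}
\begin{gathered}
\cR(0)=1,\qquad \cR(z)\cR(-z)=1,\\
\cR_1(z-w)\cR_2(z)\cR_1(w)=\cR_2(w)\cR_1(z)\cR_2(z-w).
\end{gathered}
\end{equation}

An $\CE$-module is a graded space $X$ with finite-dimensional weight spaces, together with a graded linear map $\BL_X(z):X\wtimes\BV\to\BV\wtimes X$, meromorphic in $(z,\lambda)$, such that
\begin{multline} \label{equ: RLL}
(\cR(z-w)\wtimes1)(1\wtimes\BL_X(z))(\BL_X(w)\wtimes1)\\
=(1\wtimes\BL_X(w))(\BL_X(z)\wtimes1)(1\wtimes\cR(z-w)).
\end{multline}
This is the definition of \cite[\S 1.3]{Z}, with $\BL_X(z)(x\wtimes v_j)=\sum_iv_i\wtimes L_{ij}(z)x$. A graded subspace $X'$ is a submodule if $\BL_X(z)$ maps $X'\wtimes\BV$ into $\BV\wtimes X'$. Tensor products are given by $\BL_{X\wtimes Y}=(\BL_X\wtimes1)(1\wtimes\BL_Y)$. The vector representation $\BV(a)$ is $\BV$ with
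$$ \BL_{\BV(a)}(z)=\frac{\theta(z+(a+1)\hbar)}{\theta(z+a\hbar)}\cR(z+a\hbar). $$

A module is in category $\BGG$ if its weights lie below finitely many weights, and if on each weight space the principal quantum minors, the first of which is $L_{NN}(z)$, are simultaneously triangular with non-zero diagonal entries independent of $\lambda$ \cite[Definition 1.7]{Z}. This category is closed under sub-quotients, extensions and tensor products.

\subsection{q-characters.}
Let $\CMw$ be the group of tuples $(f_1(z),\dots,f_N(z);\mu)$, where $\mu\in\Hlie$ and the $f_i$ are non-zero meromorphic functions, taken up to constant factors with product $1$. Let $\CMt$ be its group ring over $\BZ$, completed in the direction of negative roots \cite[\S 1.3]{Z}. For $i\in[N]$, $0\leq r\leq N$ and $b\in\BC$, define
\begin{gather*}
P_{i,b}:=(1,\dots,1,\theta(z+(b+i-1)\hbar),1,\dots,1;\,(b+i-1)\epsilon_i),\\
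\Pi_{r,b}:=P_{1,b}P_{2,b-1}\cdots P_{r,b-r+1},\qquad \sY_{r,b}:=\frac{\Pi_{r,b+1}}{\Pi_{r,b}},\qquad \boxed{i}_b:=\frac{\sY_{i,b}}{\sY_{i-1,b-1}},
\end{gather*}
with the theta function at position $i$. For $1\leq i<N$ set $y_{i,b}:=\boxed{i+1}_b/\boxed{i}_b$. Then
\begin{equation} \label{equ: y}
y_{i,c+i-1}=\frac{P_{i,c-1}P_{i+1,c}}{P_{i,c}P_{i+1,c-1}}.
\end{equation}
The boxes are those of \cite[Definition 1.11]{Z}. The elements $A$ and $\Psi$ defined there satisfy, with $\ell_r=\frac{N-r-1}{2}$,
$$ A_{i,b+\ell_i}^{-1}=y_{i,b},\qquad \Psi_{r,b+\ell_r}/\Psi_{r,c+\ell_r}=\Pi_{r,b}/\Pi_{r,c}. $$
The element $y_{i,b}$ depends only on $i$ and on $b$ modulo $\Gamma_\hbar$, and there are no other relations among these elements. We regard them as variables. A condition on $y_{0,b}$ or $y_{N,b}$ is void. Inequalities between series are meant coefficientwise.

We use the following results of \cite{Z}.
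\begin{itemize}
\item[(Z1)] (\S 1.5) The q-character is an injective ring morphism $\qc:K_0(\BGG)\to\CMt$, and q-characters of modules have non-negative coefficients. The irreducible modules $S(\Bd)$ are indexed by their highest weights $\Bd$, which form a subset $\CR\subset\CMw$. The module $S(\Bd\Be)$ is a sub-quotient of $S(\Bd)\wtimes S(\Be)$.
\item[(Z2)] (Lemma 1.13, Theorem 1.14, Corollary 4.13) The highest weights of one-dimensional modules form a group $\CR_0$. It contains the $\Pi_{N,b}$, and the $\Pi_{r,b}/\Pi_{r,c}$ with $b-c\in\Gamma_\hbar$. The $N$ components of an element of $\CR_0$ have the same divisor. The set $\CR$ is the group generated by $\CR_0$ and all the $\Pi_{r,b}/\Pi_{r,c}$. The module $S(\Bd)$ is finite-dimensional if and only if $\Bd$ is in the monoid generated by $\CR_0$ and the $\sY_{r,b}$.
\item[(Z3)] (Theorem 1.15) For $n\in\BZ_{\geq0}$, the q-character of $S(\Pi_{r,b+n}/\Pi_{r,b})$ is the sum of the products $\prod_{\alpha,\gamma}\boxed{T(\alpha,\gamma)}_{b+\gamma-\alpha}$ over the arrays $T(\alpha,\gamma)\in[N]$, with $0\leq\alpha<r$ and $0\leq\gamma<n$, which decrease strictly in $\alpha$ and weakly in $\gamma$.
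\item[(Z4)] (Proposition 4.10) Put $\nqc(\Bd):=\Bd^{-1}\qc(S(\Bd))$. For $d,x\in\BC$ there is an asymptotic module $\CW_{d,x}^{(r)}$ in $\BGG$ with q-character $\Psi_{r,x+d}\Psi_{r,x}^{-1}\chi_{r,x}$, where $\chi_{r,x}:=\lim_{n\to\infty}\nqc(\Psi_{r,x+n}/\Psi_{r,x})$.
\end{itemize}
One writes $\CW_{r,d}:=\CW_{d,0}^{(r)}$. For $r=0$ and $r=N$ we have $\chi_{r,x}=1$.

To an array in (Z3) attach the set of $(\alpha,\beta,\gamma)$ with $0\leq\beta<T(\alpha,\gamma)-r+\alpha$. This gives
\begin{equation} \label{equ: plane}
\chi_{r,x}=\sum_{\pi}\ \prod_{(\alpha,\beta,\gamma)\in\pi}A^{-1}_{r-\alpha+\beta,\ x+\gamma-\frac{\alpha+\beta}{2}},
\end{equation}
where $\pi$ runs over the finite order ideals of $\{0,\dots,r-1\}\times\{0,\dots,N-r-1\}\times\BZ_{\geq0}$. By (Z1) we have $\nqc(\Bd\Be)\leq\nqc(\Bd)\nqc(\Be)$. With (Z2) and (Z4) it follows that $\nqc(\Bd)$ is a power series in the $y_{i,b}$ which depends only on $\Bd$ modulo $\CR_0$.

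\subsection{Solutions of Baxter's equation.}
For $i\in[N]$ and $b\in\BC$ define
\begin{equation} \label{equ: Q}
Q_{i,b}:=\sum_{b=c_1\leq c_2\leq\cdots\leq c_i}\frac{P_{1,c_1}}{P_{1,c_2}}\,\frac{P_{2,c_2}}{P_{2,c_3}}\cdots\frac{P_{i-1,c_{i-1}}}{P_{i-1,c_i}}\,P_{i,c_i}\ \in\CMt.
\end{equation}
By Eq.\eqref{equ: y}, the summand equals $P_{i,b}\prod_{j<i}\prod_{b<c\leq c_{j+1}}y_{j,c+j-1}$.

A {\it column} is a monomial $\Bc=P_{i_1,b_1}\cdots P_{i_p,b_p}$ with $i_1<\cdots<i_p$ and $b_1>\cdots>b_p$. It is {\it full} if $p=N$, and {\it solid} if $b_s=b_1-s+1$ for all $s$. Put $\kappa(\Bc):=\Bc^{-1}\det(Q_{i_s,b_{s'}})_{s,s'}$.

\begin{lem} \label{lem: paths}
For a column $\Bc$ as above,
\begin{equation} \label{equ: paths}
\kappa(\Bc)=\sum\ \prod_{s=1}^p\ \prod_{j<i_s}\ \prod_{b_s<c\leq c^s_{j+1}}y_{j,c+j-1},
\end{equation}
summed over the arrays $b_s=c_1^s\leq\cdots\leq c^s_{i_s}$ with $c^{s+1}_{j+1}<c^s_j$ for $s<p$ and $j\leq i_s$. Moreover:
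\begin{itemize}
\item[(1)] if $\Bc$ is solid and $y_{j,u}$ occurs in $\kappa(\Bc)$, then $u>b_1+\max(0,j-p)$;
\item[(2)] $\kappa(\Pi_{r,b})=1$, and $\kappa(\Pi_{r-1,b}P_{r+1,b-r+1})=\sum_{l\geq0}y_{r,b+1}\cdots y_{r,b+l}$;
\item[(3)] if $i_r=r$, then $y_{r,b_1}$ does not occur in $\kappa(\Bc)$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the planar graph on $[N]\times(b_1+\BZ)$ with edges $(j,c)\to(j,c+1)$ of weight $P_{j,c}/P_{j,c+1}$ and $(j,c)\to(j+1,c)$ of weight $1$. Cut it at a large value $c$, and attach to each $(i,c)$ a sink by an edge of weight $P_{i,c}$. The sum over paths from $(1,b)$ to the $i$-th sink tends to $Q_{i,b}$ as $c\to\infty$. So Eq.\eqref{equ: paths} is the Lindstr\"om--Gessel--Viennot lemma, the inequalities expressing that the paths are disjoint.

Iterating these inequalities gives
\begin{equation} \label{equ: bound}
c^s_{j+1}\leq b_{s-j}-j\qquad\text{for } j<s.
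\end{equation}
For a solid column the right-hand side is $b_s$. So only the pairs with $s\leq\min(j,p)$ contribute to Eq.\eqref{equ: paths}, and they give variables $y_{j,u}$ with $u>b_1+j-s$. This proves (1) and (2). In (3), a variable $y_{r,u}$ can only come from $s>r$, and then $u<b_1$ by Eq.\eqref{equ: bound}.
\end{proof}

For $a\leq b$ set $h(a,b):=\qc(S(\Pi_{1,b}/\Pi_{1,a}))$, and set $h(a,b):=0$ for $b<a$. By (Z3),
$$ h(a,b)=\sum_{N\geq k_a\geq k_{a+1}\geq\cdots\geq k_{b-1}\geq1}\boxed{k_a}_a\boxed{k_{a+1}}_{a+1}\cdots\boxed{k_{b-1}}_{b-1}. $$
The next lemma is a formal version of the Wronskian method for transfer matrices; see for instance \cite{KLWZ}.

\begin{lem} \label{lem: Wronskian}
For $a\in\BC$ there is an $N\times N$ matrix $C$ over $\CMt$, of determinant $\Pi_{N,a}^{-1}$, such that $h(a-i+1,b)=\sum_jC_{ij}Q_{j,b}$ for all $i\in[N]$ and $b>a$.
\end{lem}
\begin{proof}
On functions of $b\in a+\BZ$ define $(\nabla_kf)(b):=f(b)-\boxed{k}_{b-1}f(b-1)$. Baxter's difference operator is $\nabla:=\nabla_N\cdots\nabla_1$.

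Let $h^{(k)}(a',b)$ be the part of $h(a',b)$ in which all entries are at least $k$. Separating the terms whose last entry is $k$ gives $\nabla_kh^{(k)}(a',\cdot)=h^{(k+1)}(a',\cdot)$. Hence $\nabla h(a',\cdot)$ vanishes at every $b>a'$.

Let $Q^{(k)}_{j,b}$ be the sum over paths from $(k,b)$ to the $j$-th sink, which is zero for $k>j$. According to the first step of the path,
$$ Q^{(k)}_{j,b-1}=\frac{P_{k,b-1}}{P_{k,b}}Q^{(k)}_{j,b}+Q^{(k+1)}_{j,b-1}. $$
Since $\sY_{k,b-1}/\sY_{k-1,b-1}=P_{k,b-k+1}/P_{k,b-k}$, this says that $\nabla_kf_k=f_{k+1}$ for the functions $f_k(b):=(-1)^{k-1}\sY_{k-1,b-1}Q^{(k)}_{j,b-k+1}$. Hence $\nabla Q_{j,\cdot}=0$.

The matrix $(Q_{j,a-l+1})_{j,l\in[N]}$ has the invertible determinant $\Pi_{N,a}$ by Lemma \ref{lem: paths}(2), and $(h(a-i+1,a-l+1))_{i,l\in[N]}$ is unitriangular. So there is a matrix $C$ of determinant $\Pi_{N,a}^{-1}$ for which the identity holds when $a-N<b\leq a$. The recurrence $\nabla f=0$ extends it to all $b>a$.
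\end{proof}

\subsection{Immanants.}
Fix a set $\Lambda\subset\BC$ of representatives of $\BC/\Gamma_\hbar$ with $0\in\Lambda=\Lambda+1$. It exists because $\BZ\cap\Gamma_\hbar=\{0\}$. The $P_{i,b}$ with $b\in\Lambda$ generate a polynomial ring $\CA\subset\CMt$. We call $i$ the {\it row} and $b$ the {\it parameter} of $P_{i,b}$. Write $\Bn\preceq\Bm$ if $\Bn/\Bm$ is a monomial in the $y_{i,b}$.

For $f\in\CA$ let $f(Q)\in\CMt$ be obtained by substituting $Q_{i,b}$ for $P_{i,b}$. The map $f\mapsto f(Q)$ is injective, since a maximal monomial of $f$ survives in $f(Q)$.

A monomial of $\CA$ is {\it balanced} if it has the same number of factors in each of the $N$ rows. Balanced monomials lie in $\CR$, because $P_{i,b}=\Pi_{i,b+i-1}/\Pi_{i-1,b+i-1}$. Conversely $\Pi_{r,b}\Pi_{N,c}/\Pi_{r,c}$ is a balanced monomial for $b,c\in\Lambda$. So by (Z2) every element of $\CR$ is a balanced monomial times an element of $\CR_0$.

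For a word $\Bi\in[N]^n$ let $M(\Bi)$ be the Verma module of $\mathfrak{gl}_n$ of highest weight $-\Bi-\rho$, where $\rho$ is the half sum of positive roots. Let $L(\Bi)$ be its irreducible quotient. Define integers $\eta(\Bi,\Bj)$ by
$$ \operatorname{ch}L(\Bi)=\sum_{\Bj}\eta(\Bi,\Bj)\operatorname{ch}M(\Bj), $$
where $\Bj$ runs over the rearrangements of $\Bi$. The Kazhdan--Lusztig theorem expresses them through Kazhdan--Lusztig polynomials of the symmetric group $\mathfrak S_n$.

\begin{defi} \label{def: B}
Let $\Bm=P_{i_1,b_1}\cdots P_{i_n,b_n}\in\CA$ have all its parameters in one coset. Order the factors so that $b_1\geq\cdots\geq b_n$, and $i_s\geq i_{s+1}$ whenever $b_s=b_{s+1}$. Set
$$ B_{\Bm}:=\sum_{\Bj}\eta(\Bi,\Bj)\,P_{j_1,b_1}\cdots P_{j_n,b_n}\in\CA. $$
For an arbitrary monomial, group the factors by cosets and multiply the resulting polynomials.
\end{defi}

These polynomials are the Kazhdan--Lusztig immanants of \cite{RS}, evaluated on matrices with repeated rows and columns. For a column $\Bc$, Weyl's character formula gives $B_{\Bc}=\det(P_{i_s,b_{s'}})$.

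By the linkage principle, $\eta(\Bi,\Bj)\neq0$ only if $\Bj$ is obtained from $\Bi$ by transpositions, each of which moves the larger letter to the left. By Eq.\eqref{equ: y} each transposition lowers the monomial weakly for $\preceq$. The first one lowers it strictly, by our ordering of the factors. So $B_{\Bm}$ is $\Bm$ plus a combination of monomials $\Bn\prec\Bm$ with the same multisets of rows and of parameters. In particular the $B_{\Bm}$ form a basis of $\CA$, and
$$ \kappa(\Bm):=\Bm^{-1}B_{\Bm}(Q) $$
is a power series in the $y_{i,b}$ with constant term $1$. For columns this agrees with the earlier definition.

\begin{theorem} \label{thm: main}
Let $\Bd\in\CR$, and write $\Bd=\Bd_0\Bm$ with $\Bd_0\in\CR_0$ and $\Bm$ a balanced monomial. Then
$$ \qc(S(\Bd))=\Bd_0\,B_{\Bm}(Q). $$
\end{theorem}

Equivalently, $\nqc(\Bm)=\kappa(\Bm)$ for balanced $\Bm$. The proof occupies Sections \ref{sec: Hecke} and \ref{sec: limit}.

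\section{Hecke algebras and finite-dimensional modules} \label{sec: Hecke}
In this section we prove Theorem \ref{thm: main} when $\Bm$ is a product of full columns.

\subsection{Degenerate affine Hecke algebras.}
The algebra $H_n$ is generated by the polynomial ring $\BC[u]=\BC[u_1,\dots,u_n]$ and by $\mathfrak S_n$, with simple transpositions $T_i$, subject to
$$ u_iT_i-T_iu_{i+1}=1,\qquad u_jT_i=T_iu_j\quad\text{for } j\neq i,i+1. $$
It is free over $\BC[u]$. It has finite global dimension, since its associated graded algebra is $\BC[u]\rtimes\mathfrak S_n$. The anti-involution fixing the $u_j$ and the $T_i$ identifies left and right modules and defines a duality $M\mapsto M^*$.

Let $\CH$ be the sum over $n$ of the categories of finite-dimensional $H_n$-modules on which the eigenvalues of the $u_j$ lie in $\Lambda$. Denote the induction product by $\circ$. For $a<b$ in $\Lambda$ let $Z_{a,b}$ be the one-dimensional $H_{b-a}$-module with $T_i=1$ and $u_j=b-j$. We need the following known facts. (In \cite{K,S} the variables $u_j$ are numbered in the opposite order.)
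\begin{itemize}
\item[(H1)] \cite[\S\S 3.7, 5.3]{K} Irreducible modules are self-dual, and $(M\circ M')^*\cong M'^*\circ M^*$. The dual of a finite-dimensional module induced from $\BC[u]$ is again induced from $\BC[u]$.
\item[(H2)] \cite{Ze}, \cite[\S 2.3]{S}, \cite[\S 6.1]{K} The ring $K_0(\CH)$ is the polynomial ring in the $[Z_{a,b}]$. If $L,L'$ are irreducible and no coset contains eigenvalues of both, then $L\circ L'$ is irreducible.
\item[(H3)] \cite[Theorems 3.2.1, 3.2.2]{S} Let $b_1\geq\cdots\geq b_n>a$. There is an exact functor from the BGG category of $\mathfrak{gl}_n$ to Hecke algebra modules which sends $M(\Bj)$, for each rearrangement $\Bj$ of $\Bi$, to a module of class $\prod_s[Z_{a-j_s+1,b_s}]$. It sends $L(\Bi)$ to an irreducible module if $i_s\geq i_{s+1}$ whenever $b_s=b_{s+1}$.
\end{itemize}

For $a\in\Lambda$ let $\CA_a\subset\CA$ be generated by the $P_{i,b}$ with $b>a$. By (H2) and (H3),
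$$ \iota_a:\CA_a\longrightarrow K_0(\CH),\qquad P_{i,b}\mapsto[Z_{a-i+1,b}] $$
is an injective ring morphism which sends the $B_{\Bm}\in\CA_a$ to irreducible classes.

\begin{lem} \label{lem: invariance}
\begin{itemize}
\item[(1)] $B_{\Bm}B_{\Bn}-B_{\Bm\Bn}$ has non-negative coefficients in the basis of immanants.
\item[(2)] Let $\Bm$ be a product of $m$ full columns, and let $C$ be an $N\times N$ matrix over a commutative ring. The substitution $P_{i,b}\mapsto\sum_jC_{ij}P_{j,b}$ multiplies $B_{\Bm}$ by $\det(C)^m$.
\end{itemize}
\end{lem}
\begin{proof}
We may work in one coset, hence in some $\CA_a$. As $\iota_a(B_{\Bm}B_{\Bn})$ is the class of a module, $B_{\Bm}B_{\Bn}$ has non-negative coefficients. That of $B_{\Bm\Bn}$ is $1$ by triangularity. This proves (1).

For $1\leq i<N$ let $E_i$ be the derivation $\sum_bP_{i,b}\,\partial/\partial P_{i+1,b}$. Taking the generalized eigenspace of $u_n$ for an eigenvalue $c$ is an exact functor from $H_n$-modules to $H_{n-1}$-modules. By the Mackey formula it induces a derivation of $K_0(\CH)$, which sends $[Z_{a',b}]$ to $\delta_{a',c}[Z_{a'+1,b}]$, with $[Z_{b,b}]=1$. For $c=a-i$ it corresponds under $\iota_a$ to $E_i$. So $E_i$ has a non-negative matrix in the basis of immanants.

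The product of the $m$ determinants attached to the full columns is killed by $E_i$. By (1) it is $B_{\Bm}$ plus a non-negative combination of immanants. Therefore $E_iB_{\Bm}=0$. Thus $B_{\Bm}$ is a highest weight vector of weight $(m,\dots,m)$ for the action of $\mathrm{GL}_N$ on rows. This gives (2) for complex matrices, and hence as a polynomial identity over $\BZ$.
\end{proof}

\subsection{An elliptic Drinfeld functor.}
The construction and the proof of exactness follow the pattern of \cite{KKK}.

\begin{prop} \label{prop: functor}
There is an exact functor $F:\CH\to\BGG$ such that $F(M\circ M')\cong F(M)\wtimes F(M')$ and $F(Z_{a,a+1})\cong\BV(a)$. The module $F(Z_{a,b})$ is a quotient of $\BV(b-1)\wtimes\cdots\wtimes\BV(a)$ in which the image of $v_1\wtimes\cdots\wtimes v_1$ is non-zero.
\end{prop}
\begin{proof}
{\bf Step I: A bimodule.} Consider the sum of spaces of formal power series
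$$ \widehat{V}_n:=\bigoplus_{a\in\Lambda^n}\BV^{\wtimes n}[[u_1-a_1,\dots,u_n-a_n]]. $$
We equip it with the Taylor expansions of the L-operator of $\BV(u_1)\wtimes\cdots\wtimes\BV(u_n)$. Up to a scalar factor symmetric in $u$, this operator is $\cR_1(z+u_1\hbar)\cdots\cR_n(z+u_n\hbar)$.

Put $d_i:=u_{i+1}-u_i$, and let $s_i$ exchange $u_i$ and $u_{i+1}$. On $\BC(u)\otimes_{\BC[u]}\widehat V_n$ define
$$ (\sigma_if)(u):=\cR_i(d_i\hbar)f(s_iu),\qquad T_if:=\frac{(d_i+1)\sigma_if-f}{d_i}. $$
By Eq.\eqref{equ: braid} the $\sigma_i$ intertwine the L-operator with itself and define an action of $\BC(u)\rtimes\mathfrak S_n$. In this algebra the $T_i$ are the usual Demazure--Lusztig elements, which satisfy the relations of $H_n$.

We claim that $T_i$ preserves $\widehat V_n$. The function $\theta((d_i+1)\hbar)$ vanishes at $a\in\Lambda^n$ only if $a_{i+1}+1=a_i$, by the choice of $\Lambda$. So $(d_i+1)\cR_i(d_i\hbar)$ is regular at every point of $\Lambda^n$. If $a_i\neq a_{i+1}$, then $d_i$ is a unit at $a$. If $a_i=a_{i+1}$, then the numerator of $T_if$ is divisible by $d_i$, because $\cR(0)=1$. This proves the claim.

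View $\widehat V_n$ as a right $H_n$-module and set $F(M):=\widehat V_n\otimes_{H_n}M$. It is a quotient of $\widehat V_n\otimes_{\BC[u]}M$. The latter is a finite-dimensional $\CE$-module filtered by tensor products of vector representations, so $F(M)$ is in $\BGG$.

\medskip

\noindent{\bf Step II: Tensor products.} Let $M,M'$ be modules over $H_n,H_{n'}$. Let $I,I'$ be their annihilators in the central subalgebras of symmetric polynomials. By construction,
$$ \widehat V_{n+n'}/\widehat V_{n+n'}(I+I')\cong(\widehat V_n/\widehat V_nI)\wtimes(\widehat V_{n'}/\widehat V_{n'}I'), $$
compatibly with the actions of $\CE$ and of $H_n\otimes H_{n'}$. Tensoring over the latter with $M\otimes M'$ gives $F(M\circ M')\cong F(M)\wtimes F(M')$.

\medskip

\noindent{\bf Step III: Exactness.} The module $\widehat V_n$ is flat over $\BC[u]$. So $\operatorname{Tor}_j^{H_n}(\widehat V_n,J)=0$ for $j>0$ whenever $J$ is induced from $\BC[u]$. Every finite-dimensional module $M$ embeds in a finite-dimensional module $J$ of this kind: dualize $H_n\otimes_{\BC[u]}M^*\twoheadrightarrow M^*$ and use (H1). Then $\operatorname{Tor}_j(\widehat V_n,M)\cong\operatorname{Tor}_{j+1}(\widehat V_n,J/M)$ for $j>0$. Iterating beyond the global dimension of $H_n$ gives $\operatorname{Tor}_1(\widehat V_n,M)=0$.

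\medskip

\noindent{\bf Step IV: The modules $Z_{a,b}$.} For $n=b-a$ we have $\widehat V_n\otimes_{\BC[u]}Z_{a,b}=\BV(b-1)\wtimes\cdots\wtimes\BV(a)$. On the weight space of weight $n\epsilon_1$ all the $\cR_i$ act as the identity. At the point $u=(b-1,\dots,a)$ all the $d_i$ equal $-1$. So for $f$ of this weight, $T_if$ and $f$ take the same value at that point. Evaluation there therefore descends to a non-zero linear form on the weight space of $F(Z_{a,b})$ of weight $n\epsilon_1$.
\end{proof}

The next lemma adapts the argument of \cite{KKKO}. Their R-matrix is replaced by the L-operator, which is compatible with submodules and morphisms by definition.

\begin{lem} \label{lem: image}
Let $X$ be a finite-dimensional irreducible module in $\BGG$. The image of any non-zero morphism $f:X\wtimes\BV(a)\to\BV(a)\wtimes X$ is irreducible.
\end{lem}
\begin{proof}
{\it Claim.} Let $W\neq0$ be a submodule of $\BV(a)\wtimes X$, and let $g:X\wtimes\BV\to\BV\wtimes X$ be a graded linear map with $(1\wtimes g)(W\wtimes\BV)\subseteq\BV\wtimes W$. Then $\operatorname{Im}g\subseteq W$.

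Write the weight vectors of $W$ as $\sum_iv_i\wtimes x_i$, and let $X'\neq0$ be the span of all the $x_i$. Since $W$ is a submodule and $\cR$ is generically invertible,
$$ (1\wtimes\BL_X(z))(W\wtimes\BV)\subseteq(\cR(z+a\hbar)^{-1}\wtimes1)(\BV\wtimes W)\subseteq\BV\wtimes\BV\wtimes X'. $$
Taking components in the first factor shows that $X'$ is a submodule, so $X'=X$. Taking components in the hypothesis on $g$ gives $g(X'\wtimes\BV)\subseteq W$. This proves the claim.

\medskip

Let $\Br\neq0$ be the leading Laurent coefficient of $\BL_X(z)$ at $z=-a\hbar$. The leading coefficient of Eq.\eqref{equ: RLL} at $w=-a\hbar$ says that $\Br:X\wtimes\BV(a)\to\BV(a)\wtimes X$ is a morphism. Because $\cR(0)=1$, the leading coefficients at $z=-a\hbar$ of $\BL_{\BV(a)\wtimes X}(z)$ and $\BL_{X\wtimes\BV(a)}(z)$ are $1\wtimes\Br$ and $\Br\wtimes1$, up to the same non-zero scalar.

It follows that the claim applies to $g=\Br$ and any non-zero submodule $W$. So $\operatorname{Im}\Br$ lies in every such $W$, and is irreducible. It also follows that the morphism $f$ satisfies $(1\wtimes f)(\Br\wtimes1)=(1\wtimes\Br)(f\wtimes1)$. Hence the claim applies to $g=f$ and $W=\operatorname{Im}\Br$, and we get $\operatorname{Im}f=\operatorname{Im}\Br$.
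\end{proof}

\begin{prop} \label{prop: simple}
If $L\in\CH$ is irreducible, then $F(L)$ is irreducible or zero. Moreover $\qc(F(Z_{a,b}))=h(a,b)$.
\end{prop}
\begin{proof}
Let $L$ be an irreducible $H_n$-module. We use induction on $n$, the case $n=0$ being trivial. The restriction of $L$ to $H_{n-1}\otimes H_1$ contains an irreducible submodule $L'\otimes Z_{a,a+1}$. By Frobenius reciprocity and (H1) there are maps
$$ L'\circ Z_{a,a+1}\twoheadrightarrow L\hookrightarrow Z_{a,a+1}\circ L'. $$
So $F(L)$ is the image of a morphism $F(L')\wtimes\BV(a)\to\BV(a)\wtimes F(L')$. The induction hypothesis and Lemma \ref{lem: image} give the first statement.

By Proposition \ref{prop: functor}, $F(Z_{a,b})$ is then irreducible of highest weight $\boxed{1}_a\cdots\boxed{1}_{b-1}=\Pi_{1,b}/\Pi_{1,a}$.
\end{proof}

\begin{cor} \label{cor: finite}
If $\Bm\in\CA$ is a product of full columns, then $\nqc(\Bm)=\kappa(\Bm)$.
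\end{cor}
\begin{proof}
Suppose first that $\Bm\in\CA_a$, and that it has $m$ columns. Let $L$ be the irreducible module of class $\iota_a(B_{\Bm})$. By Propositions \ref{prop: functor} and \ref{prop: simple}, $\qc(F(L))$ is obtained from $B_{\Bm}$ by substituting $h(a-i+1,b)$ for $P_{i,b}$. Lemmas \ref{lem: Wronskian} and \ref{lem: invariance}(2) give
$$ \qc(F(L))=\Pi_{N,a}^{-m}B_{\Bm}(Q). $$
In general let $L$ be the induction product of these modules over the cosets; it is irreducible by (H2). Then $\qc(F(L))=\Bd_0\Bm\,\kappa(\Bm)$ with $\Bd_0\in\CR_0$. This is non-zero, so $F(L)$ is irreducible, and its highest weight is $\Bd_0\Bm$.
\end{proof}

\section{Asymptotic limits} \label{sec: limit}
We now pass to arbitrary highest weights, by showing that both sides of Theorem \ref{thm: main} are insensitive to distant factors.

\subsection{Two locality lemmas.}
The two-sided estimate in the first lemma is the device used in the proofs of \cite[Theorem 4.11]{FH} and \cite[Theorem 5.1]{Z}.

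\begin{lem} \label{lem: local}
Let $\Bd\in\CR$ and $\Bd'=\Bd\,\Pi_{r,b}/\Pi_{r,c}$. The series $\nqc(\Bd)$ and $\nqc(\Bd')$ agree after setting $y_{r,b}=y_{r,c}=0$.
\end{lem}
\begin{proof}
By (Z1) and (Z4), $\nqc(\Bd')\leq\nqc(\Bd)\chi_{r,c+\ell_r}$ and $\nqc(\Bd)\leq\nqc(\Bd')\chi_{r,b+\ell_r}$. Every non-empty ideal in Eq.\eqref{equ: plane} contains $(0,0,0)$. So both factors $\chi$ become $1$ when $y_{r,b}=y_{r,c}=0$.
\end{proof}

\begin{lem} \label{lem: Levi}
Let $\Bm^+,\Bm,\Bm^-$ be monomials with parameters in one coset. Assume that every parameter of $\Bm^+$ exceeds every parameter of $\Bm\Bm^-$, and that every parameter of $\Bm$ exceeds every parameter of $\Bm^-$. Let $\Bn$ have the same multiset of parameters as $\Bm$. Then the coefficient of $\Bm^+\Bn\Bm^-$ in $B_{\Bm^+\Bm\Bm^-}$ equals that of $\Bn$ in $B_{\Bm}$.
\end{lem}
\begin{proof}
The word of $\Bm^+\Bm\Bm^-$ is the concatenation $\Bi=\Bi^+\Bi^0\Bi^-$ of the words of the three factors. A word $\Bj=\Bj^+\Bj^0\Bj^-$ contributing to the coefficient rearranges each block separately. So $\Bi-\Bj$ lies in the root lattice of the Levi subalgebra $\mathfrak l$ with these blocks.

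In $L(\Bi)$, the weight spaces whose weights differ from the highest weight by an element of this lattice form an irreducible $\mathfrak l$-module. In $M(\Bj)$ they form a Verma module of $\mathfrak l$. The other Verma modules in $\operatorname{ch}L(\Bi)$ have no such weights. Hence
$$ \eta(\Bi,\Bj)=\eta(\Bi^+,\Bj^+)\,\eta(\Bi^0,\Bj^0)\,\eta(\Bi^-,\Bj^-). $$
Sum over $\Bj$, and use that $\Bm^\pm$ has coefficient $1$ in $B_{\Bm^\pm}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}.}
Let $\Bm$ be balanced, and fix a monomial $\Ba$ in the $y_{i,b}$. For an integer $n\geq N$ set
$$ \Be_n:=\prod_{P_{i,b}}\Pi_{i-1,b+n}\,\frac{\Pi_{N,b-n}}{\Pi_{i,b-n}}\in\CA, $$
the product being over the factors of $\Bm$, with multiplicity. Each term completes $P_{i,b}$ to a full column. So $\nqc(\Bm\Be_n)=\kappa(\Bm\Be_n)$ by Corollary \ref{cor: finite}. We show that for large $n$, removing $\Be_n$ changes the coefficient of $\Ba$ on neither side.

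Since $\Bm$ is balanced, for each $1\leq r<N$ there are as many $\Pi_r$ in the numerator of $\Be_n$ as in its denominator. So modulo $\CR_0$, the element $\Be_n$ is a product of ratios $\Pi_{r,b+n}/\Pi_{r,c-n}$ with $b,c$ parameters of $\Bm$. For large $n$ none of the $y_{r,b+n},y_{r,c-n}$ divides $\Ba$. By Lemma \ref{lem: local}, $\Ba$ has the same coefficient in $\nqc(\Bm\Be_n)$ and in $\nqc(\Bm)$.

On the other side, write $B_{\Bm\Be_n}=\sum_{\Bn}\beta_{\Bn}\Bn$. Then
$$ \kappa(\Bm\Be_n)=\sum_{\Bn}\beta_{\Bn}\,\frac{\Bn}{\Bm\Be_n}\prod_{P_{i,c}}\kappa(P_{i,c}), $$
the product being over the factors of $\Bn$. Only the $\Bn$ for which $\Bn/(\Bm\Be_n)$ divides $\Ba$ contribute to the coefficient of $\Ba$. The divisors of $\Ba$ involve a finite set of the $P_{i,c}$, independent of $n$. So for large $n$ such an $\Bn$ is of the form $\Bn'\Be_n$, where $\Bn'$ has the same parameters as $\Bm$. By Lemma \ref{lem: Levi}, applied in each coset, $\beta_{\Bn}$ is the coefficient of $\Bn'$ in $B_{\Bm}$.

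Finally, every non-constant term of $\kappa(P_{i,c})$ is divisible by $y_{i-1,c+i-1}$. For large $n$ the factors of $\Be_n$ therefore contribute only their constant terms. So $\Ba$ has the same coefficient in $\kappa(\Bm\Be_n)$ and in $\kappa(\Bm)$. \hfill$\Box$

\subsection{Unbalanced monomials.}
An unbalanced monomial is not the highest weight of a module in $\BGG$. Nevertheless $\kappa(\Bm)$ behaves like a normalized q-character. For shifted Yangians, where such modules exist, compare part (3) below with \cite{HZ}.

\begin{cor} \label{cor: kappa}
Let $\Bm,\Bn$ be monomials of $\CA$, let $0\leq r\leq N$ and $b\in\Lambda$.
\begin{itemize}
\item[(1)] $0\leq\kappa(\Bm\Bn)\leq\kappa(\Bm)\kappa(\Bn)$.
\item[(2)] $\kappa(\Bm\Pi_{r,b})$ and $\kappa(\Bm)$ agree after setting $y_{r,b}=0$.
\item[(3)] If $y_{r,b}$ does not occur in $\kappa(\Bm)$, then $\kappa(\Bm\Pi_{r,b})=\kappa(\Bm)$ and $B_{\Bm\Pi_{r,b}}=B_{\Bm}B_{\Pi_{r,b}}$.
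\item[(4)] If $\Bm$ is a column, then $\kappa(\Bm\Pi_{r,b})=\kappa(\Bm)|_{y_{r,b}=0}$.
\end{itemize}
\end{cor}
\begin{proof}
Call a coset {\it new} if it contains neither $b$ nor a parameter of $\Bm\Bn$. If $\Bg$ has its parameters in new cosets, then $\kappa(\Bm\Bg)=\kappa(\Bm)\kappa(\Bg)$, and this becomes $\kappa(\Bm)$ when the variables in new cosets are set to zero. We call this operation erasing.

For (1), choose such $\Bg,\Bg'$ with $\Bm\Bg$ and $\Bn\Bg'$ balanced, apply Theorem \ref{thm: main} and (Z1), and erase. For (2), choose such a $\Bg$ with $\Bm\Bg\Pi_{r,b}$ balanced, and $c\in\Lambda$ in a new coset. Apply Lemma \ref{lem: local} to $\Bd=\Bm\Bg\Pi_{r,c}$ and erase. Part (3) follows from (1), (2) and $\kappa(\Pi_{r,b})=1$.

For (4) it suffices, by (2), to show that $y_{r,b}$ does not occur in $\kappa(\Bm\Pi_{r,b})$. It occurs in $\kappa(P_{i,c})$ only if $i>r$ and $c\leq b-r$. Let $\Bm'$ be the product of the factors of $\Bm$ with this property. Then $\Pi_{r,b}\Bm'$ is a column, and $y_{r,b}$ does not occur in $\kappa(\Pi_{r,b}\Bm')$ by Lemma \ref{lem: paths}(3). Now apply (1) to this column and the remaining factors of $\Bm$.
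\end{proof}

Apply (4) to the column $\Pi_{N,b}/\Pi_{r,b}$ and to $\Pi_{r,b+n}$, and let $n\to\infty$. By Theorem \ref{thm: main} and (Z4) we obtain
\begin{equation} \label{equ: negative}
\kappa(\Pi_{N,b}/\Pi_{r,b})=\chi_{r,b+\ell_r}.
\end{equation}

\section{Generalized Baxter relations} \label{sec: Baxter}
For $I=\{i_1<\cdots<i_p\}\subseteq[N]$ and $b\in\Lambda$, let $\Delta_{I,b}:=\det(P_{i_s,b-s'+1})_{s,s'\in[p]}\in\CA$. By Lemma \ref{lem: paths}(2), $\Delta_{[r],b}(Q)=\Pi_{r,b}$. Let $\CA^{\mathrm{bal}}$ be the subring of $\CA$ spanned by the balanced monomials.

\begin{cor} \label{cor: ring}
A tensor product of two irreducible modules of $\BGG$ has finite length. The ring spanned by the irreducible classes is the quotient of $\BZ[\CR_0]\otimes\CA^{\mathrm{bal}}$ by the Wronskian relations
$$ 1\otimes\Delta_{[N],b}=\Pi_{N,b}\otimes1\qquad(b\in\Lambda). $$
The class of $S(\Bd_0\Bm)$ is the image of $\Bd_0\otimes B_{\Bm}$.
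\end{cor}
\begin{proof}
By Theorem \ref{thm: main}, the ring morphism $\Bd_0\otimes f\mapsto\Bd_0f(Q)$ maps the basis of the $\Bd_0\otimes B_{\Bm}$ onto the set of irreducible q-characters. So their $\BZ$-span is a ring, which gives finite length. The Wronskian relations lie in the kernel.

By Corollary \ref{cor: kappa}(3) with $r=N$, the quotient is spanned by the $\Bd_0\otimes B_{\Bm}$ with $\Bm$ divisible by no $\Pi_{N,b}$. Suppose $\Bd_0\Bm=\Bd_0'\Bm'$ for two such elements. By (Z2) all components of $\Bm/\Bm'$ have the same divisor, so $\Bm/\Bm'$ is a Laurent monomial in the $\Pi_{N,b}$. These involve disjoint sets of variables, so $\Bm=\Bm'$. Thus our spanning set is sent to pairwise distinct irreducible classes, which are linearly independent.
\end{proof}

Fix $w_1,\dots,w_N\in\Lambda$ in distinct cosets, and let $\Lambda'$ be the complement of these cosets in $\Lambda$. Any finite subset of $\Lambda$ lies in $\Lambda'$ for a suitable choice. For $I$ as above and $b\in\Lambda'$, define the irreducible module
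$$ X_{I,b}:=S\Big(P_{i_1,b}P_{i_2,b-1}\cdots P_{i_p,b-p+1}\prod_{j\notin I}P_{j,w_j}\Big). $$
For $I=\emptyset$ it does not depend on $b$ and is denoted by $X_\emptyset$.

\begin{theorem} \label{thm: Baxter}
Assume that all parameters below are in $\Lambda'$.
\begin{itemize}
\item[(1)] For every balanced monomial $\Bm$ of degree $Nm$, we have in $K_0(\BGG)$
$$ [S(\Bm)]\,[X_\emptyset]^{(N-1)m}=B_{\Bm}\big|_{P_{i,b}\mapsto[X_{\{i\},b}]}. $$
\item[(2)] For $i<j$ not in $I$, we have in $K_0(\BGG)$
\begin{multline*}
[X_{I\cup\{i\},b}][X_{I\cup\{j\},b-1}]-[X_{I\cup\{i\},b-1}][X_{I\cup\{j\},b}]\\
=[X_{I\cup\{i,j\},b}][X_{I,b-1}].
\end{multline*}
\item[(3)] Let $\Bd$ be a product of the $\sY_{r,b}$, and write $\qc(S(\Bd))$ as a Laurent polynomial $f$ in the $\sY_{r,b}$ with $r\in[N]$. For every $\sigma\in\mathfrak S_N$, we have in a ring of fractions of $K_0(\BGG)$
$$ [S(\Bd)]=f\big|_{\sY_{r,b}\mapsto[X_{\sigma[r],b+1}]/[X_{\sigma[r],b}]}. $$
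\end{itemize}
\end{theorem}
\begin{proof}
By Theorem \ref{thm: main},
$$ \qc(X_{I,b})=\Delta_{I,b}(Q)\prod_{j\notin I}Q_{j,w_j}, $$
which is invertible in $\CMt$. As $B_{\Bm}$ has degree $m$ in each row, (1) follows from Theorem \ref{thm: main} and the injectivity of $\qc$. Part (2) is the Desnanot--Jacobi identity for the determinant $\Delta_{I\cup\{i,j\},b}$.

For (3) write $\Bd=\prod_{l=1}^m\sY_{r_l,b_l}$. Then $\Bm:=\Bd\prod_l\Pi_{N,b_l}$ is a product of $m$ full columns. The identity of rational functions
$$ \frac{B_{\Bm}}{\prod_l\Delta_{[N],b_l}}=f\big|_{\sY_{r,b}\mapsto\Delta_{[r],b+1}/\Delta_{[r],b}} $$
holds after substituting $Q$ for $P$, by Theorem \ref{thm: main}. Since this substitution is injective, the identity itself holds. Now permute the rows by $\sigma$. The left-hand side is unchanged by Lemma \ref{lem: invariance}(2). The minor $\Delta_{[r],b}$ becomes $\pm\Delta_{\sigma[r],b}$, with a sign independent of $b$. Substituting $Q$ for $P$ again gives (3).
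\end{proof}

For $\sigma=1$ the ratios in (3) are $[\CW_{r,b+\ell_r+1}]/[\CW_{r,b+\ell_r}]$, and we recover \cite[Theorem 4.15]{Z}. Parts (2) and (3) are elliptic analogs, in type A, of the relations conjectured in \cite{FH2}. The ring morphism of \cite[\S 6]{Z} turns all three parts, with denominators cleared, into functional relations of transfer matrices.

\section{Baxter TQ relations} \label{sec: TQ}
Fix $1\leq r<N$ and $t\in\BZ_{>0}$. For $k,a\in\BC$, the module $D_{k,a}^{(r,t)}$ of \cite{Z} is the irreducible module of highest weight
$$ \Bd_{k,a}^{(r,t)}:=\frac{\Psi_{r,a+t}}{\Psi_{r,a}}\prod_{s=r\pm1}\frac{\Psi_{s,a-\frac12}}{\Psi_{s,a-k-\frac12}}. $$
Set $\nu:=\min(r,N-r,\lfloor\frac{N-1}{2}\rfloor)$ and
$$ \Sigma_{r,t}:=\begin{cases}
\emptyset&\text{if } N=2,\\
\{k\in\BZ: k\geq-t-1,\ k\neq-1\}&\text{if } N=3,\\
\{k\in\BZ: k\geq-t-\nu\}&\text{if } N\geq4.
\end{cases} $$

\begin{theorem} \label{thm: TQ}
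Let $k,a\in\BC$. The formula
\begin{equation} \label{equ: D}
\qc(D_{k,a}^{(r,t)})=\Bd_{k,a}^{(r,t)}\Big(\sum_{l=0}^tA_{r,a}^{-1}A_{r,a+1}^{-1}\cdots A_{r,a+l-1}^{-1}\Big)\prod_{s=r\pm1}\qc(\CW^{(s)}_{0,a-k-\frac12})
\end{equation}
holds if and only if $k\notin\Sigma_{r,t}+\Gamma_\hbar$.
\end{theorem}
\begin{proof}
After a spectral parameter shift we may assume $a=\ell_r$. The normalized form of Eq.\eqref{equ: D} depends only on $k$ modulo $\Gamma_\hbar$, so we may assume $-k\in\Lambda$. The condition on $k$ then reads $k\notin\Sigma_{r,t}$. Set $x:=a-k-\frac12$ and
\begin{gather*}
\Bc:=\Pi_{r-1,-1}P_{r+1,-r},\qquad\Bt:=\Pi_{r,t}\,\Bc,\qquad\Bs_l:=y_{r,0}\cdots y_{r,l-1}=A_{r,a}^{-1}\cdots A_{r,a+l-1}^{-1},\\
\Bn_+:=\Pi_{N,-k}/\Pi_{r+1,-k},\qquad\Bn_-:=\Pi_{N,-k-1}/\Pi_{r-1,-k-1},\\
\nu_+:=\min(r,N-r-1),\qquad\nu_-:=\min(r-1,N-r).
\end{gather*}
Then $\nu=\max(\nu_+,\nu_-)$, and $\Bd_{k,a}^{(r,t)}$ equals the balanced monomial $\Bt\Bn_+\Bn_-$ modulo $\CR_0$. By Lemma \ref{lem: paths}(2), Corollary \ref{cor: kappa}(4) and Eq.\eqref{equ: negative},
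$$ \kappa(\Bc)=\sum_{l\geq0}\Bs_l,\qquad\kappa(\Bt)=\sum_{l=0}^t\Bs_l,\qquad\kappa(\Bn_\pm)=\chi_{r\pm1,x}. $$
So by Theorem \ref{thm: main}, Eq.\eqref{equ: D} is equivalent to
\begin{equation} \label{equ: product}
B_{\Bt\Bn_+\Bn_-}=B_{\Bt}B_{\Bn_+}B_{\Bn_-}.
\end{equation}

\medskip

\noindent{\bf Step I: Sufficiency.} The set $-\Lambda$ satisfies the same conditions as $\Lambda$. Let $\#$ be the isomorphism $P_{i,b}\mapsto P_{N+1-i,-b}$ from $\CA$ to the corresponding ring for $-\Lambda$. It replaces the word $(i_1,\dots,i_n)$ of a monomial by $(N+1-i_n,\dots,N+1-i_1)$. On weights of $\mathfrak{gl}_n$ this is the diagram automorphism followed by a central shift, so it preserves the integers $\eta$. Hence $(B_{\Bm})^\#=B_{\Bm^\#}$.

We have $\Bn_+^\#=\Pi_{N-r-1,k+N-1}$ and $\Bn_-^\#=\Pi_{N-r+1,k+N}$. By Corollary \ref{cor: kappa}(3), applied twice, Eq.\eqref{equ: product} holds provided that neither of the variables
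$$ y_+:=y_{N-r-1,k+N-1},\qquad y_-:=y_{N-r+1,k+N} $$
occurs in $\kappa(\Bt^\#)$. For $N=2$ this condition is void.

The monomial $\Bt^\#$ is the product of two solid columns of length $r$, with first parameters $r-t-1$ and $r$. By Corollary \ref{cor: kappa}(1) and Lemma \ref{lem: paths}(1), a variable $y_{j,u}$ occurs in $\kappa(\Bt^\#)$ only if $u$ is an integer and $u\geq r-t+\max(0,j-r)$. For $y_\pm$ this says that $k$ is an integer and $k\geq-t-\nu_\pm$. This settles all $k\notin\Sigma_{r,t}$, except $k=-1$ when $N=3$.

Let $N=3$ and $k=-1$. If $r=1$, the only variable to exclude is $y_+=y_{1,1}$, and $\Bt^\#$ is the column $P_{2,1}P_{3,-t}$. In Eq.\eqref{equ: paths} the first path gives variables $y_{1,u}$ with $u\geq2$. The second gives $u\leq0$, by Eq.\eqref{equ: bound}. If $r=2$, the only variable to exclude is $y_-=y_{2,2}$, and $\Bt^\#=(P_{1,2}P_{2,1-t}P_{3,-t})P_{3,1}$. This variable does not occur in $\kappa(P_{3,1})$, nor, by Lemma \ref{lem: paths}(3), in the series of the column in parentheses. We conclude by Corollary \ref{cor: kappa}(1).

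\medskip

\noindent{\bf Step II: Necessity.} Let $N\geq3$ and $k\in\Sigma_{r,t}$. If $k\geq0$, then $D_{k,a}^{(r,t)}$ is finite-dimensional by (Z2), while the right-hand side of Eq.\eqref{equ: D} is an infinite sum. So let $k<0$, and suppose that Eq.\eqref{equ: product} holds.

\medskip

\noindent{\it Claim.} Every monomial of $\chi_{r+1,x}$ or of $\chi_{r-1,x}$ which is divisible by $A_{r,a+t}^{-1}$ occurs in $\Bs_l\,\chi_{r+1,x}\chi_{r-1,x}$ for some $l>t$.

Let $G_\pm$ be the sum of the terms of $\chi_{r\pm1,x}$ divisible by $A_{r,a+t}^{-1}=y_{r,t}$. Factor $\Bt\Bn_+\Bn_-$ as $(\Pi_{r,t}\Bn_\pm)\cdot\Bc\cdot\Bn_\mp$. By Corollary \ref{cor: kappa}(1) and (4),
$$ \Big(\sum_{l\leq t}\Bs_l\Big)\chi_{r+1,x}\chi_{r-1,x}\leq(\chi_{r\pm1,x}-G_\pm)\Big(\sum_{l\geq0}\Bs_l\Big)\chi_{r\mp1,x}. $$
Therefore $G_\pm\leq(\sum_{l>t}\Bs_l)\chi_{r+1,x}\chi_{r-1,x}$, which is the claim.

\medskip

We contradict the claim by means of Eq.\eqref{equ: plane}. Both are symmetric under the relabeling $i\mapsto N-i$ of the nodes, so we may assume $\nu=\nu_+\geq1$. In $\chi_{r+1,x}$ the points $(\alpha,\beta,\gamma)$ satisfy $\alpha\leq r$ and $\beta\leq N-r-2$. Those which give a variable at node $r$ are the $(\beta+1,\beta,\gamma)$, and the variable is $A^{-1}_{r,a-k-1-\beta+\gamma}$.

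\smallskip

\noindent{\it Case 1: $-t-\nu\leq k\leq-2$.} Put $\beta:=\max(0,-k-t-1)\leq\nu-1$ and $\gamma:=\max(0,k+t+1)$. The monomial of the ideal generated by $(\beta+1,\beta,\gamma)$ is divisible by $A_{r,a+t}^{-1}$. All its factors $A_{r,c}^{-1}$ satisfy
$$ c\geq a-k-1-\beta=a+\min(-k-1,t)>a. $$
So it is divisible by no $\Bs_l$ with $l>0$, contrary to the claim.

\smallskip

\noindent{\it Case 2: $k=-1$ and $N\geq4$.} Let $e:=(2,0,0)$ if $r\geq2$, and $e:=(1,1,0)$ if $r=1$. Let $\Ba$ be the monomial of the ideal generated by $(1,0,t)$ and $e$. Its part at node $r$ is exactly $\Bs_{t+1}$. By the claim, $\Ba=\Bs_{t+1}\Ba_+\Ba_-$, where $\Ba_\pm$ is a monomial of $\chi_{r\pm1,x}$ without variables at node $r$. The ideal of $\Ba_+$ then lies in the plane $\alpha=0$, and that of $\Ba_-$ in the plane $\beta=0$. So every factor $A^{-1}_{r\pm1,c}$ of $\Ba$ has $c\geq x$. But $e$ contributes $A^{-1}_{r-1,x-1}$ or $A^{-1}_{r+1,x-1}$, a contradiction.
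\end{proof}

\begin{cor} \label{cor: TQ}
The three-term relation \eqref{equ: TQ} holds in $K_0(\BGG)$ if and only if $k\notin\Sigma_{r,1}+\Gamma_\hbar$.
\end{cor}
\begin{proof}
Apply $\qc$ to Eq.\eqref{equ: TQ} and divide by the invertible element $\qc(\CW_{r,k+\frac12})$. By (Z4) and the identity
$$ A_{r,a}^{-1}=\frac{\Psi_{r,a-1}}{\Psi_{r,a+1}}\prod_{s=r\pm1}\frac{\Psi_{s,a+\frac12}}{\Psi_{s,a-\frac12}}, $$
the result is Eq.\eqref{equ: D} with $t=1$ and $a=k+\frac12$.
\end{proof}

\begin{rem}
For the exceptional values of $k$, the q-character of $D_{k,a}^{(r,t)}$ is given by Theorem \ref{thm: main}. By Lemma \ref{lem: invariance}(1), the right-hand side of Eq.\eqref{equ: D} is always a finite sum of irreducible q-characters. So Eq.\eqref{equ: TQ} holds for every $k$ if $D^{(r,1)}_{k,k+\frac12}$ is replaced by a suitable module of finite length, and Corollary \ref{cor: TQ} says exactly when that module is irreducible.
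\end{rem}

\begin{example}
Let $N=3$, $r=t=1$, $k=-2$ and $a=\ell_1$. The highest weight is $\Bm=P_{1,1}P_{3,0}P_{2,-1}$ modulo $\CR_0$, with word $(1,3,2)$. Theorem \ref{thm: main} gives
$$ \qc(S(\Bm))=Q_{3,0}\,(Q_{1,1}Q_{2,-1}-Q_{2,1}Q_{1,-1})-Q_{3,1}\,(Q_{1,0}Q_{2,-1}-Q_{2,0}Q_{1,-1}). $$
The generic formula \eqref{equ: D} would give only the first of the two products.
\end{example}

\end{document}
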